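\documentclass[journal,letterpaper,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{example}{Example}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{A Short Proof of the Optimal Redundancy of Single-Substitution Codes for Nanopore Sequencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a simplified model of nanopore sequencing, a $q$-ary word of length $n$ is observed through the compositions of its windows of length $\ell$. Banerjee, Yehezkeally, Wachter-Zeh and Yaakobi proved that, for $\ell\geq3$, correcting one substitution in this \emph{read vector} takes $\log_q\log_q n+O(1)$ redundant symbols, whether one or two noisy reads are available. Sun and Ge determined the additive constant to be $-\log_q2+o(1)$. We give a short, self-contained proof of the theorem in this sharp form. The distance between two read vectors is the number of jumps in $\ell$ sequences that share their initial and final values, which identifies the confusable words directly. A one-step recursion in the code length then replaces the construction and enumeration of a clique cover. A known checksum supplies the matching code.
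\end{abstract}

\section{Introduction}

Nanopore sequencers are attractive readers for DNA storage because they are small, inexpensive and able to process long strands. They do not observe one nucleotide at a time, however. Each measurement is noisy and depends on all $\ell$ nucleotides that occupy the pore. A code for such a device must therefore correct errors in overlapping windows, and it can profit from the overlap.

This process has been modeled at several levels of detail. Mao \emph{et al.}~\cite{mao} studied the information rates of a signal-level model, Hulett \emph{et al.}~\cite{hulett} considered a deterministic abstraction, and McBain \emph{et al.}~\cite{mcbain} used semi-Markov channels. Starting from~\cite{mao}, Banerjee \emph{et al.}~\cite{bywy} introduced a combinatorial model in which each window is reported only through its composition. Later work treats deletions~\cite{bywydel} and multiple substitutions~\cite{sunge,bywymult} in that model, as well as adversarial edits of the windows themselves~\cite{xiechen}.

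We work in the setting of the main theorem of~\cite{bywy}. A window of length $\ell\geq3$ advances one position at a time, and at most one of the reported compositions is wrong. The theorem states that the minimum redundancy of a $q$-ary code of length $n$ for this channel is $\log_q\log_q n+O(1)$, and that a second noisy read does not change this. Sun and Ge~\cite{sunge} corrected the constant in the lower bound and gave a code that attains it. The minimum redundancy is thus
\begin{equation}\label{eq:main}
\log_q\log_q n-\log_q 2+o(1).
\end{equation}

The shortest proof of~\eqref{eq:main} that we know of in the literature has three parts. First, the confusable pairs of words are characterized by introducing sub-derivatives of the read vector and following two words from left to right \cite[Lemmas~2--5, Theorems~1--2]{bywy}. Second, a clique cover in the style of Chrisnata, Kiah and Yaakobi~\cite{cky} is built on an auxiliary graph, transported by a permutation of the coordinates, and enumerated \cite[Section~III-B, Appendix]{bywy}. The third part is the code of~\cite{sunge}; that paper quotes the first two parts from~\cite{bywy}.

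This work replaces each of the first two parts by one short argument. For the first, we write a window as the difference of two prefixes, so that Hamming distance becomes a count of jumps. For the second, we condition on a single prefix of the codewords and obtain a recursion. Together with the code, this shows that the largest fraction $\rho(n)$ of all words that a code can contain satisfies
\begin{equation}\label{eq:sandwich}
\frac1{p+1}\Bigl(1-\frac{n}{2q^{2p}}\Bigr)\;\leq\;\rho(n)\;\leq\;\frac1{p+1}+\frac{\ell q^{2p}}{n}
\qquad\text{for all integers } n,p\geq1 .
\end{equation}
Taking $q^{2p}$ somewhat larger than $n$ on the left, and somewhat smaller on the right, gives~\eqref{eq:main}.

The proof relies on no outside result, but it borrows several ideas. Prefix sums are a familiar tool for adjacent transpositions~\cite{gym}, and the fact that all our sequences end at the same value is a form of \cite[Lemma~2]{bywy}. The cliques in our recursion are essentially those of~\cite{cky,bywy}, and unrolling the recursion would produce a cover of their type. The way a single clique bounds the density of a long code also appears in the study of graph powers~\cite{hyz}. We claim no novelty for the code. Combining a pattern constraint with the inversion number is due to Cai \emph{et al.}~\cite{ckny}, and Sun and Ge~\cite{sunge} reached~\eqref{eq:main} with a code of this kind.

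Section~\ref{sec:prelim} fixes the model and derives the jump count. Section~\ref{sec:lower} characterizes confusable words and proves the lower bound on the redundancy. Section~\ref{sec:code} gives the code and completes the proof of~\eqref{eq:main}. Section~\ref{sec:reads} treats multiple reads, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

Fix integers $q\geq2$ and $\ell\geq3$. Asymptotic statements refer to $n\to\infty$. Write $\Sigma_q=\{0,\ldots,q-1\}$ and $[n]=\{1,\ldots,n\}$, and let $d_H$ denote Hamming distance. For $\bx\in\Sigma_q^n$ and any integers $i,j$, let $\bx_i^j$ be the possibly empty substring formed by the symbols $x_k$ with $k\in[n]$ and $i\leq k\leq j$.

The \emph{composition} $c(\bx)\in\mathbb{Z}^q$ counts the occurrences of each symbol in $\bx$. Thus $c(a)$ is a unit vector for $a\in\Sigma_q$, and $c(\bu\bw)=c(\bu)+c(\bw)$.

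\begin{defn}
The \emph{read vector} $\cR(\bx)$ of $\bx\in\Sigma_q^n$ has the entries
\[
\cR(\bx)_k=c(\bx_{k-\ell+1}^{k}),\qquad k\in[n+\ell-1].
\]
\end{defn}

This is the $(\ell,1)$-read vector of~\cite{bywy}, with compositions written additively.

\subsection{Properties of Read Vectors}

Given $\bx,\by\in\Sigma_q^n$, we compare their prefixes by setting
\[
D_k=c(\bx_1^k)-c(\by_1^k),\qquad k\in\mathbb{Z}.
\]
Then $D_k=0$ for $k\leq0$ and $D_k=D_n$ for $k\geq n$. Steps of length one recover the difference between the words:
\begin{equation}\label{eq:step}
D_k-D_{k-1}=c(x_k)-c(y_k),\qquad k\in[n].
\end{equation}
Steps of length $\ell$ recover the difference between the read vectors. Call $k\in\mathbb{Z}$ a \emph{jump} if $D_k\neq D_{k-\ell}$.

\begin{lemma}\label{lem:jumps}
The number of jumps equals $d_H(\cR(\bx),\cR(\by))$.
\end{lemma}
\begin{IEEEproof}
Since $c(\bx_{k-\ell+1}^k)=c(\bx_1^k)-c(\bx_1^{k-\ell})$, we have $\cR(\bx)_k-\cR(\by)_k=D_k-D_{k-\ell}$ for $k\in[n+\ell-1]$. For every other $k$, the values $D_k$ and $D_{k-\ell}$ are both $0$ or both $D_n$.
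\end{IEEEproof}

\begin{example}\label{ex:run}
Let $q=\ell=3$, $\bx=012010$ and $\by=102100$. Then $D_1=D_4=c(0)-c(1)$ and all other $D_k$ vanish, so the jumps are $1$ and $7$. Indeed, the windows of the two words are
\[
(0,01,012,120,201,010,10,0)\quad\text{and}\quad(1,10,102,021,210,100,00,0),
\]
and only the first and the seventh differ in composition.
\end{example}

\subsection{Error Model}

A substitution replaces one entry of a read vector by another composition. Let $B(\bx)$ be the set of vectors obtained from $\cR(\bx)$ by at most one substitution.

\begin{defn}
A set $\cC\subseteq\Sigma_q^n$ is a \emph{single-substitution $(\ell,1;M)$-read code} if $|B(\bx)\cap B(\by)|<M$ for all distinct $\bx,\by\in\cC$. Its \emph{redundancy} is $n-\log_q|\cC|$.
\end{defn}

When $M=1$ we simply say \emph{read code}. The condition then means that $d_H(\cR(\bx),\cR(\by))\geq3$ for distinct codewords. Let $\rho(n)$ be the maximum of $|\cC|/q^n$ over all read codes of length $n$, with $\rho(0)=1$. The minimum redundancy is $-\log_q\rho(n)$.

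\section{Minimum Redundancy of Single-Substitution Read Codes}\label{sec:lower}

\subsection{Characterization of Confusable Words}

\begin{defn}
Two words $\bx,\by\in\Sigma_q^n$ \emph{differ by a swap of length} $r\geq1$ if there are distinct symbols $a,b$ and a progression
\begin{equation}\label{eq:prog}
I=\{i,i+\ell,\ldots,i+(r-1)\ell\}\subseteq[n-1]
\end{equation}
such that $x_kx_{k+1}=ab$ and $y_ky_{k+1}=ba$ for every $k\in I$, and the words agree in all remaining positions.
\end{defn}

The words of Example~\ref{ex:run} differ by a swap of length $2$. The next statement is the characterization in \cite[Theorems~1--2]{bywy}, which we now read off from the jumps.

\begin{theorem}\label{th:swap}
Distinct words $\bx,\by\in\Sigma_q^n$ satisfy $d_H(\cR(\bx),\cR(\by))\geq2$, with equality if and only if they differ by a swap. Hence a set is a read code if and only if no two of its words differ by a swap.
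\end{theorem}
\begin{IEEEproof}
Split $(D_k)_{k\in\mathbb{Z}}$ into $\ell$ subsequences according to $k\bmod\ell$. Each starts at $0$ and ends at $D_n$. By Lemma~\ref{lem:jumps}, the distance is the total number of times that these subsequences change value.

If $D_n\neq0$, every subsequence changes value, so the distance is at least $\ell\geq3$.

If $D_n=0$, a subsequence that is not identically zero must leave $0$ and return, so it changes value at least twice. Such a subsequence exists by~\eqref{eq:step}, because $\bx\neq\by$.

The distance is therefore at least $2$. It equals $2$ exactly when one subsequence moves to some value $e\neq0$ and later moves back to $0$, and nothing else changes. In other words, $D_k=e$ on a progression $I$ as in~\eqref{eq:prog} and $D_k=0$ elsewhere. By~\eqref{eq:step}, this is equivalent to
\[
c(x_k)-c(y_k)=
\begin{cases}
e, & k\in I,\\
-e, & k-1\in I,\\
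0, & \text{for all other } k\in[n].
\end{cases}
\]
A nonzero vector $e=c(a)-c(b)$ determines both $a$ and $b$, so this is the definition of a swap.
\end{IEEEproof}

\subsection{An Upper Bound on the Code Size}

We bound the density of a code by looking only at its first $p\ell$ positions.

\begin{lemma}\label{lem:rec}
Let $p\geq1$ and $\theta=(p+1)q^{-2p}$. For all $n\geq p\ell$,
\[
\rho(n)\leq\theta\cdot\frac1{p+1}+(1-\theta)\,\rho(n-p\ell).
\]
\end{lemma}
\begin{IEEEproof}
Call a word of length $p\ell$ a \emph{staircase} if it has the form
\[
10\bv_1\;\cdots\;10\bv_h\;\;01\bv_{h+1}\;\cdots\;01\bv_p,
\qquad 0\leq h\leq p,\quad \bv_1,\ldots,\bv_p\in\Sigma_q^{\ell-2}.
\]
Staircases form a fraction $\theta$ of $\Sigma_q^{p\ell}$. Let $\cC\subseteq\Sigma_q^n$ be a read code.

The words of length $n$ that begin with a staircase fall into groups of size $p+1$, within which only $h$ varies. Any two words in a group differ by a swap. By Theorem~\ref{th:swap}, $\cC$ contains at most a fraction $1/(p+1)$ of these words.

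For any other prefix $\bu\in\Sigma_q^{p\ell}$, the set $\{\bw:\bu\bw\in\cC\}$ is a read code of length $n-p\ell$, since prepending $\bu$ preserves swaps. So $\cC$ contains at most a fraction $\rho(n-p\ell)$ of the words that begin with $\bu$. Averaging the two bounds proves the lemma.
\end{IEEEproof}

\begin{example}
For $q=\ell=3$, $p=2$ and $n=6$, one group consists of $012\,010$, $102\,010$ and $102\,100$. Its first and last members are the words of Example~\ref{ex:run}.
\end{example}

\begin{theorem}\label{th:lower}
For all $n,p\geq1$,
\[
\rho(n)\leq\frac1{p+1}+\frac{\ell q^{2p}}n .
\]
Consequently, every read code has redundancy at least $\log_q\log_q n-\log_q2-o(1)$.
\end{theorem}
\begin{IEEEproof}
Note that $0<\theta<1$, and rewrite Lemma~\ref{lem:rec} as
\[
\rho(n)-\frac1{p+1}\leq(1-\theta)\Bigl(\rho(n-p\ell)-\frac1{p+1}\Bigr).
\]
Applying this $m=\lfloor n/(p\ell)\rfloor$ times and using $\rho\leq1$ gives
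\[
\rho(n)-\frac1{p+1}\leq(1-\theta)^m\leq\frac1{(m+1)\theta}\leq\frac{\ell q^{2p}}n .
\]
Here the second inequality follows from $(m+1)(1-\theta)^m\leq\sum_{j\geq0}(1-\theta)^j=1/\theta$, and the third from $m+1>n/(p\ell)$.

Now put $L=\log_q n$ and, for large $n$, take $p=\lfloor L/2-\log_q L\rfloor$. Then $q^{2p}/n\leq L^{-2}$, so $\rho(n)\leq(2+o(1))/L$.
\end{IEEEproof}

\emph{Remark:} The lower bound printed in \cite[Theorem~5]{bywy} is $\log_q\log_q n-\log_q\binom q2-o(1)$. For $q\geq3$, Theorem~\ref{th:lower} is stronger. For $q=2$, the printed bound is too large by one bit, as Theorem~\ref{th:main} below shows. The corrected constant $-\log_q2$ was already given in~\cite{sunge}.

\section{Construction of Single-Substitution Read Codes}\label{sec:code}

By Theorem~\ref{th:swap}, a code only has to separate words that differ by a swap. A constraint excludes the long swaps, and a checksum detects the short ones. Let $\inv(\bx)$ be the number of pairs $j<k$ with $x_j>x_k$.

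\begin{constr}[cf.~\cite{ckny,sunge}]
For $p\geq1$, let $\cS_p$ be the set of words in $\Sigma_q^n$ in which no substring $ab$ with $a<b$ starts at all of the $p+1$ positions $i,i+\ell,\ldots,i+p\ell$, for any $i$. For $0\leq s\leq p$, define
\[
\cC_{p,s}=\{\bx\in\cS_p:\inv(\bx)\equiv s\pmod{p+1}\}.
\]
\end{constr}

\begin{lemma}\label{lem:code}
Every $\cC_{p,s}$ is a read code, and for some $s$,
\[
\frac{|\cC_{p,s}|}{q^n}\geq\frac1{p+1}\Bigl(1-\frac n{2q^{2p}}\Bigr).
\]
\end{lemma}
\begin{IEEEproof}
Suppose that $\bx,\by\in\cS_p$ differ by a swap of length $r$, and name them so that $\bx$ carries the pairs $ab$ with $a<b$. The constraint gives $1\leq r\leq p$. Each replacement of $ab$ by $ba$ adds exactly one inversion, so $\inv(\by)-\inv(\bx)=r\not\equiv0\pmod{p+1}$. By Theorem~\ref{th:swap}, each $\cC_{p,s}$ is a read code.

There are at most $nq^2/2$ choices of $(i,a,b)$ with $a<b$, and each forbidden pattern fixes $2p+2$ symbols. Hence at most a fraction $n/(2q^{2p})$ of all words lies outside $\cS_p$. The $p+1$ codes partition $\cS_p$, so the largest of them has the stated size.
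\end{IEEEproof}

This completes the proof of~\eqref{eq:sandwich}, and the main theorem follows.

\begin{theorem}\label{th:main}
For $q\geq2$ and $\ell\geq3$, the minimum redundancy of a single-substitution $(\ell,1;1)$-read code of length $n$ is
\[
\log_q\log_q n-\log_q2+o(1).
\]
Moreover, it is at most $\log_q(\log_q n+4)$ for every $n\geq2$.
\end{theorem}
\begin{IEEEproof}
The lower bound is Theorem~\ref{th:lower}. Put $L=\log_q n$. With $p=\lceil L/2+\log_q L\rceil$ we have $n/q^{2p}\leq L^{-2}$, so Lemma~\ref{lem:code} gives $\rho(n)\geq(2-o(1))/L$. With $p=\lceil L/2\rceil$ we have $n\leq q^{2p}$, so it gives $\rho(n)\geq1/(2p+2)\geq1/(L+4)$.
\end{IEEEproof}

\emph{Remark:} The redundancy bound of \cite[Lemma~8]{bywy} equals $\log_q\bigl(2q(q-1)\log_q n+q(4q-3)\bigr)$, which exceeds $\log_q(\log_q n+4)$ for all $n\geq2$. Our codes can also be decoded in polynomial time. Only $O(n)$ vectors lie within one substitution of the received vector. For each of them, one attempts to recover a word from left to right and tests it for membership in the code.

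\section{Error Correction with Multiple Reads}\label{sec:reads}

It remains to recover the two-read statement of \cite[Section~V]{bywy}, where the decoder receives two distinct noisy copies of the read vector.

\begin{theorem}
A set is a single-substitution $(\ell,1;2)$-read code if and only if it is a read code. In particular, Theorem~\ref{th:main} holds unchanged for $M=2$. For $M\geq3$, no redundancy is needed.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{th:swap}, the read vectors of distinct words $\bx,\by$ are at distance at least $2$. If the distance exceeds $2$, then $B(\bx)\cap B(\by)$ is empty. If it equals $2$, the intersection consists of the two vectors obtained from $\cR(\bx)$ by replacing one of the two differing entries with the corresponding entry of $\cR(\by)$. Thus $|B(\bx)\cap B(\by)|\in\{0,2\}$, which proves all the claims.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

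We derived the optimal redundancy of single-substitution read codes from a jump count, a recursion on prefixes and a checksum. The resulting bounds~\eqref{eq:sandwich} hold at every code length. The assumption $\ell\geq3$ is needed at one point, namely to exclude $D_n\neq0$ in Theorem~\ref{th:swap}. For $\ell=2$ that case contributes further confusable pairs, and for $q\geq3$ the bounds of~\cite{sunge} then differ by an additive constant. It would be interesting to close this gap, and to see whether the jump count, which is valid at every distance, also shortens the analysis of multiple substitutions~\cite{bywymult}.

\end{document}
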